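\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\Cover}{\textsc{Cover}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\hear}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\ready}{\mathsf{ready}}
\newcommand{\beg}{\mathsf{begin}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\done}{\mathsf{done}}

\title{Safety Verification of Phase-Bounded Broadcast Protocols:\\ Two Phases versus Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

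\begin{document}
\maketitle

\begin{abstract}
A broadcast protocol is a finite automaton run by every vertex of a graph, where a message sent by a vertex is heard by all its neighbours. The coverability problem asks whether, on some graph, some vertex can reach a given state. Guillou, Sangnier and Sznajder studied this problem for protocols limited to $k$ phases of broadcasts or receptions. They showed that it is \ExpSpace-complete for $k=1$, decidable for $k=2$, and undecidable for $k\geq 6$. We settle the remaining cases. For $k=2$ the problem is \ExpSpace-complete. For every $k\geq3$ it is undecidable, on graphs, on trees and on lines, even if only two states of the protocol can both send and receive. The upper bound is obtained by adapting to graphs the copypaste property of Wait-Only protocols.
\end{abstract}

\section{Introduction}

A distributed protocol is usually meant to work for any number of participants, so checking it for one size of network is not enough. Apt and Kozen~\cite{AK86} showed that checking all sizes at once is undecidable in general. Decidability can often be restored when the processes are anonymous and run the same finite automaton, and the complexity then depends on how they communicate. With rendez-vous, German and Sistla~\cite{GS92} decide in polynomial time whether an error state can be covered. With broadcasts heard by everyone, the problem remains decidable~\cite{EFM99} but is Ackermann-hard~\cite{SS13}.

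In a radio network, a broadcast only reaches the neighbours of its sender. Delzanno, Sangnier and Zavattaro~\cite{DSZ10} modelled this by placing the processes on an unknown graph, and proved that coverability becomes undecidable. It is in P if the edges may change between steps~\cite{DSTZ12}. For fixed edges, it is decidable if the length of simple paths is bounded~\cite{DSZ10}, but the cost is far beyond primitive recursive~\cite{Bal21}. Balasubramanian and Schmidt~\cite{BS26} recently showed that this cost already arises on trees of bounded height.

Another option is to restrict the protocol and leave the graph free. In the spirit of context-bounded analysis~\cite{QR05}, Guillou, Sangnier and Sznajder~\cite{Phase} allow each process at most $k$ \emph{phases}, each made of broadcasts or of receptions. They prove that coverability is \ExpSpace-complete for $k=1$, decidable for $k=2$, and undecidable for $k\geq6$. On lines, it is in P for $k\leq 2$. Their results leave two questions open. The first is whether the problem is decidable for $k=3,4,5$. The second is its complexity for $k=2$: their proof reduces it to trees of bounded height, which gives no primitive recursive bound. Delpy, Muscholl and Sutre~\cite{DMS26} also bound phases on trees, but they count alternations between upward and downward communication, which is a different restriction.

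Our starting point is a separate work of Guillou, Sangnier and Sznajder~\cite{WaitOnly}, on networks without topology. It considers \emph{Wait-Only} protocols, in which no state can both send and receive. There, a process left in a sending state stays in it whatever the others do. Executions that cover such states can therefore be copied and run one after the other, which the authors call the \emph{copypaste property}. Their algorithms track a few processes exactly and use this property to treat the others as an unlimited supply of senders.

\paragraph{Our contributions.}
We answer both questions. Phase-bounded protocols are not Wait-Only, and a process that is about to send can be disturbed by any message it hears. We show that a copypaste property nevertheless holds for two phases, because a process that has not yet broadcast can be prepared without its neighbours noticing. This provides an unlimited supply of senders at every vertex. We then describe a covering execution by the target process, at most $|Q|^2$ of its neighbours, and polynomially many counters, where $Q$ is the set of states. It follows that coverability for two phases is \ExpSpace-complete, and that trees of doubly exponential size suffice.

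We also show that nothing more can be decided: coverability is undecidable for three phases. In our reduction, the second and third phases of a process that uses all three consist of one message each. The result holds on every family of graphs with arbitrarily long induced paths.

Some ingredients are borrowed. Apart from the copypaste idea~\cite{WaitOnly}, the encoding of a listening process and its neighbours by counters follows the one-phase case of~\cite{Phase}, and so does the \ExpSpace{} lower bound. Ordering processes by their first broadcast also underlies the height bound of~\cite{Phase}. Letting copies of a process imitate it is the usual copycat argument~\cite{GS92,DSTZ12}. Extracting a line from an unknown graph by tags and acknowledgements goes back to~\cite{DSZ10}. Our reduction saves phases by building no line in advance: it certifies the line only once the computation is over.

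\paragraph{Organisation of the paper.}
Section~\ref{sec:model} defines the model and the problem. Section~\ref{sec:prelim} proves the copypaste property for two phases, and Section~\ref{sec:two} derives \ExpSpace-completeness from it. Section~\ref{sec:three} proves undecidability for three phases.

\section{Model and verification problems}\label{sec:model}

We write $\mathbb N^Q$ for the multisets over $Q$, $\zero$ for the empty multiset, and $\preceq$ for multiset inclusion. An element $q$ also denotes the multiset that contains only $q$, once.

\subsection{Networks of Processes over a Topology}

We use the model of~\cite{Phase}.

\begin{definition}
A \emph{protocol} is a tuple $P=(Q,\Sigma,\qin,\Delta)$ with a finite set of states $Q$, a finite set of messages $\Sigma$, an initial state $\qin\in Q$, and a set $\Delta$ of transitions $(q,\alpha,q')$. The label $\alpha$ is a broadcast $!!m$, a reception $?m$ (with $m\in\Sigma$), or the internal action $\tau$.
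\end{definition}

Let $R(q)$ be the set of messages $m$ for which some transition labelled $?m$ leaves $q$. We write $q\hear{m}q'$ if either $(q,?m,q')\in\Delta$, or $m\notin R(q)$ and $q'=q$. In the first case $m$ is \emph{received}, and in the second it is \emph{ignored}. In both cases it is \emph{heard}.

A \emph{topology} is a finite undirected graph without loops, whose vertices we also call processes. A \emph{configuration} $C$ maps each vertex to a state. In a \emph{step of $v$}, the process $v$ takes a transition labelled $\tau$ or $!!m$. If the label is $!!m$, every neighbour of $v$ simultaneously moves along $\hear{m}$. No other process moves.

An \emph{execution} is a sequence of steps $C_0\to\dots\to C_n$ on a fixed topology. Step $t$ leads from $C_t$ to $C_{t+1}$, and ``at time $t$'' refers to $C_t$. The execution is \emph{initialized} if $C_0$ maps every vertex to $\qin$.

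Every state can hear every message, so a broadcast is never blocked. Hence \emph{a process that is never scheduled has no effect on the others}.

\begin{definition}[\cite{Phase}]\label{def:phase}
A protocol is \emph{$k$-phase-bounded} if $Q$ can be split into disjoint, possibly empty, parts $Q_0,Q_1^b,Q_1^r,\dots,Q_k^b,Q_k^r$ with $\qin\in Q_0$ such that, writing $Q_0^b=Q_0^r=Q_0$:
\begin{itemize}
\item an internal transition stays inside one part;
\item a broadcast goes from $Q_i^b$ to $Q_i^b$ (for $i\geq1$), or from $Q_i^r$ to $Q_{i+1}^b$ (for $i<k$);
\item a reception goes from $Q_i^r$ to $Q_i^r$ (for $i\geq 1$), from $Q_i^b$ to $Q_{i+1}^r$ (for $i<k$), or from $Q_k^b$ to $Q_k^r$.
\end{itemize}
\end{definition}

With two phases, a process may thus receive, then broadcast, then receive. With three phases it may also broadcast, receive, and broadcast again.

\begin{example}\label{ex:run}
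Consider the protocol with the following transitions:
\begin{gather*}
\qin\tr{!!a}q_1\tr{!!d}q_2\tr{!!c}q_3,\qquad
\qin\tr{?a}q_4\tr{!!e}q_5\tr{!!b}q_6\tr{?c}q_f,\\
\qin\tr{?b}q_7,\qquad q_4\tr{?d}q_7,\qquad q_1\tr{?b}q_8 .
\end{gather*}
It is 2-phase-bounded, with $Q_0=\{\qin\}$, $Q_1^b=\{q_1,q_2,q_3\}$, $Q_1^r=\{q_4,q_7\}$, $Q_2^b=\{q_5,q_6\}$ and $Q_2^r=\{q_8,q_f\}$. On a single edge $\{u,v\}$, let $u$ and $v$ take turns broadcasting $a,e,d,b,c$, starting with $u$. Then $v$ reaches $q_f$.

The message $d$ has to be sent between the two broadcasts of $v$. Sent earlier, it would move $v$ to $q_7$. If $u$ waited longer, $b$ would move it to $q_8$. So two neighbours constrain each other even while both are in a broadcast phase.
\end{example}

\subsection{Verification Problems}

For a family $\mathcal F$ of topologies, we study the following problem.

\begin{center}
\fbox{\begin{tabular}{rl}
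\multicolumn{2}{l}{$\Cover[\mathcal F]$}\\ \hline
\textbf{Input:} & A protocol $P$ and a state $q_f$;\\
\textbf{Question:} & Does some initialized execution on a topology of $\mathcal F$\\
& bring a process to $q_f$?
\end{tabular}}
\end{center}

When $\mathcal F$ contains all topologies, we write $\Cover$, and we call $q_f$ \emph{coverable} if the answer is positive.

\paragraph{Results.}
Table~\ref{tab} gives the resulting classification.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Phases & All graphs, or trees & Lines\\ \hline\hline
$k=1$ & \ExpSpace-complete~\cite{Phase} & in P~\cite{Phase}\\ \hline
$k=2$ & \textbf{ExpSpace-complete} (decidable by~\cite{Phase}) & in P~\cite{Phase}\\ \hline
$k\geq3$ & \textbf{undecidable} (for $k\geq 6$, by~\cite{Phase}) & \textbf{undecidable}\\ \hline
\end{tabular}
\caption{Coverability for $k$-phase-bounded protocols. Bold entries are proved in this paper.}\label{tab}
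\end{table}

\section{Preliminary properties}\label{sec:prelim}

In this section and the next, $P$ is 2-phase-bounded. We call the states of $Q_L=Q_0\cup Q_1^r$ \emph{silent}. Two facts follow from Definition~\ref{def:phase}.
\begin{itemize}
\item[(F1)] A process that starts in $Q_L$ is in $Q_L$ if and only if it has not yet broadcast.
\item[(F2)] Between its first and its last broadcast, a process ignores every message it hears. Indeed, a reception after a broadcast leads to $Q_2^r$, and no broadcast is possible afterwards.
\end{itemize}

Let $x$ be a process that broadcasts in a given initialized execution. We write $f_x$ and $l_x$ for the indices of its first and last broadcasts, and $s_x\in Q_L$ for its state at time $f_x$. The \emph{burst} of $x$ consists of the steps of $x$ with index in $[f_x,l_x]$. By (F2), it is a path of $\Delta$ that starts in $s_x$ and uses only broadcasts and internal transitions. Any process in state $s_x$ can therefore reproduce it without help.

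A \emph{gadget} for a silent state $s$ is a rooted tree, together with an initialized execution on it that ends with the root in $s$. A single vertex is a gadget for $\qin$. The next lemma lets us start an execution from any arrangement of states that have gadgets.

\begin{lemma}[Copypaste property for two phases]\label{lem:copypaste}
Let $C$ be a configuration on a tree $\Gamma$ in which every state is silent and has a gadget. Let $\Gamma'$ be the tree obtained by giving each vertex $x$ its own copy of a gadget for $C(x)$, whose root is identified with $x$. If an execution from $C$ on $\Gamma$ brings a vertex $v$ to a state $q$, then so does an initialized execution on $\Gamma'$.
\end{lemma}

\begin{proof}
Run the executions of the gadgets one after the other. By (F1), the root of a gadget does not broadcast. It is the only vertex of its copy with neighbours outside the copy, so no process outside hears anything. At the end, each vertex $x$ of $\Gamma$ is in state $C(x)$. Now run the given execution, and never schedule the vertices outside $\Gamma$ again.
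\end{proof}

We next compute the silent states that have a gadget. A process that does not broadcast has no influence on its neighbours, so it is enough to count how many of them are in each state. For $S\subseteq Q$, we define a relation $\to_S$ on pairs $(q,X)\in Q\times\mathbb N^Q$, where $q$ is the state of the listening process:
\begin{itemize}
\item[(L1)] $(q,X)\to_S(q,X+s)$ if $s\in S$;
\item[(L2)] $(q,X)\to_S(q',X)$ if $(q,\tau,q')\in\Delta$;
\item[(L3)] $(q,X+p)\to_S(q,X+p')$ if $(p,\tau,p')\in\Delta$;
\item[(L4)] $(q,X+p)\to_S(q',X+p')$ if $(p,!!m,p')\in\Delta$ and $q\hear{m}q'$.
\end{itemize}

A run of $\to_S$ from $(q,X)$ can be carried out on a star. The centre starts in $q$. There is one leaf for each element of $X$, and one for each use of (L1), starting in the corresponding state. The centre never broadcasts, so the leaves hear nothing and move only when the run says so.

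Let
\[
S_0=\{\qin\},\qquad S_{j+1}=\{q\mid(\qin,\zero)\to_{S_j}^*(q,X)\text{ for some }X\}.
\]
These sets form an increasing sequence of subsets of $Q_L$. \emph{From now on, $S$ denotes its limit $S_{|Q|}$.}

\begin{lemma}\label{lem:Ssound}
Every state of $S$ has a gadget.
\end{lemma}

\begin{proof}
We use induction on $j$, the case of $S_0$ being clear. A run witnessing $q\in S_{j+1}$ can be carried out on a star whose centre starts in $\qin$ and whose leaves start in $S_j$. Apply Lemma~\ref{lem:copypaste}, and take the centre as root.
\end{proof}

\begin{lemma}\label{lem:Scomplete}
Let $C_0\to\dots\to C_n$ be an initialized execution on any topology, and suppose that $C_t(u)\in Q_L$. Then $(\qin,\zero)\to_S^*(C_t(u),X)$ for some $X$ that includes the multiset of states $C_t(x)$ of the neighbours $x$ of $u$ with $f_x<t\leq l_x$. In particular, $C_t(u)\in S$.
\end{lemma}

\begin{proof}
We use strong induction on $t$. For each neighbour $x$ of $u$ with $f_x<t$, the induction hypothesis at time $f_x$ gives $s_x\in S$.

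Go through the steps $0,\dots,t-1$ in order. Translate the internal steps of $u$ by (L2), and \emph{follow} each such neighbour $x$. By this we mean: add $s_x$ by (L1) just before step $f_x$, and translate the steps of the burst of $x$ by (L3) and (L4), moving $u$ as in the execution.

By (F1), $u$ does not broadcast before time $t$. The messages it hears are exactly those in the bursts of its neighbours. So the run accounts for every change of state of $u$. By (F2), the element that follows $x$ is in the same state as $x$ from time $f_x$ to time $l_x$, which gives the claim on $X$. Finally, $C_t(u)\in S_{|Q|+1}=S$.
\end{proof}

\section{\Cover{} for 2-phase-bounded protocols is \ExpSpace-complete}\label{sec:two}

\subsection{Main ideas}

Section~\ref{sec:prelim} settles the case where $q_f$ is silent. In general, the process $v$ that reaches $q_f$ goes through three periods: before its burst, during it, and after it. In the first and last periods it listens, and we count its neighbours as above.

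The middle period is the difficult one. A broadcast of $v$ moves all its neighbours at once, which counters cannot express. Moreover, each of these neighbours may itself be listening to unboundedly many processes. Example~\ref{ex:run} shows that a neighbour may also have to send messages at precise moments of this period.

However, $v$ receives nothing during its burst, so it cannot tell one neighbour from many copies of it. We give each neighbour a \emph{type}, which is essentially its pair of states at the two ends of the period, and we track only one neighbour of each type. Lemma~\ref{lem:copypaste} supplies every copy with its own senders.

\subsection{Reasoning with Abstract Configurations}

Fix a set of types $T\subseteq Q\times Q$. An \emph{abstract configuration} is a tuple
\[
\bigl(r,(q_\theta,X_\theta)_{\theta\in T}\bigr)\in Q\times(Q\times\mathbb N^Q)^T .
\]
Here $r$ is the state of $v$, $q_\theta$ is the state of the tracked neighbour of type $\theta$, and $X_\theta$ describes the other processes that this neighbour listens to. The relation $\Rightarrow$ has four kinds of moves, which leave unchanged whatever they do not mention.
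\begin{itemize}
\item[(A1)] For $(r,\tau,r')\in\Delta$, replace $r$ by $r'$.
\item[(A2)] For $(r,!!m,r')\in\Delta$, replace $r$ by $r'$, and every $q_\theta$ by some $q'_\theta$ with $q_\theta\hear{m}q'_\theta$.
\item[(A3)] For one $\theta$ with $q_\theta\in Q_L$, apply one move of $\to_S$ to $(q_\theta,X_\theta)$.
\item[(A4)] For one $\theta$ and $(q_\theta,\alpha,q')\in\Delta$, replace $q_\theta$ by $q'$. We require that $\alpha=\tau$, or that $\alpha={!!m}$ with $m\notin R(r)$.
\end{itemize}
The triple $(r_1,T,r_2)$ is a \emph{round} if, for some multisets $X_{(p,p')}$,
\[
\bigl(r_1,(p,\zero)_{(p,p')\in T}\bigr)\Rightarrow^*\bigl(r_2,(p',X_{(p,p')})_{(p,p')\in T}\bigr).
\]

\begin{definition}\label{def:witness}
A \emph{witness} for $q_f$ consists of a round $(r_1,T,r_2)$, a list $(p_1,p_1'),\dots,(p_h,p_h')$ of elements of $T$ (with $h\geq 0$ and repetitions allowed), and two runs:
\begin{enumerate}
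\item $(\qin,\zero)\to_S^*(r_1,X)$, for some $X$ with $p_1+\dots+p_h\preceq X$;
\item $(r_2,p_1'+\dots+p_h')\to_\emptyset^*(q_f,Y)$, for some $Y$.
\end{enumerate}
\end{definition}

The second run cannot use (L1), since every neighbour of $v$ has heard its burst by then.

\begin{example}
For the protocol of Example~\ref{ex:run}, we have $S=\{\qin,q_4,q_7\}$. The triple $(q_4,\{(q_1,q_2)\},q_6)$ is a round: use (A2) with $e$, (A4) with $d$, and (A2) with $b$. Together with the runs $(\qin,\zero)\to_S^*(q_4,q_1)$ and $(q_6,q_2)\to_\emptyset(q_f,q_3)$, it forms a witness with $h=1$.
\end{example}

\subsection{Completeness of the algorithm}

\begin{lemma}\label{lem:complete}
If $q_f$ is coverable, then it has a witness.
\end{lemma}

\begin{proof}
Let $C_0\to\dots\to C_n$ be an initialized execution with $C_n(v)=q_f$. If $v$ never broadcasts, Lemma~\ref{lem:Scomplete} gives a witness with $r_1=r_2=q_f$, $T=\emptyset$ and $h=0$.

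Otherwise, let $t_1=f_v$, $t_2=l_v+1$, $r_1=C_{t_1}(v)$ and $r_2=C_{t_2}(v)$. Let $U$ be the set of neighbours of $v$ that broadcast at some step of index at least $t_2$. For $u\in U$, put
\[
a_u=\begin{cases}t_1&\text{if }f_u<t_1,\\0&\text{otherwise,}\end{cases}
\qquad b_u=\max(t_2,f_u),\qquad p_u=C_{a_u}(u),\qquad p'_u=C_{b_u}(u).
\]
Then $a_u\leq t_1<t_2\leq b_u\leq l_u$. Our list is $(p_u,p_u')_{u\in U}$, and $T$ is the set of its elements.

\emph{The first run.} Apply Lemma~\ref{lem:Scomplete} to $v$ at time $t_1$. The resulting multiset includes the states $p_u$ of all $u\in U$ with $f_u<t_1$, with their multiplicities. For each other $u\in U$ we have $p_u=\qin\in S$, and we add one copy of it by (L1).

\emph{The second run.} From time $t_2$ on, $v$ only takes internal steps and hears members of $U$. For $u\in U$, the steps of its burst with index at least $b_u$ form a path from $p'_u$. This path contains all the broadcasts of $u$ from time $t_2$ on. Translating these steps and the internal steps of $v$, in order, by (L2)--(L4) gives the second run.

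\emph{The round.} For each $\theta\in T$, choose one $u_\theta\in U$ of type $\theta$. We go through the steps $t=0,\dots,n-1$ and build an abstract run with the following invariant.
\begin{itemize}
\item The state $r$ equals $r_1$ until time $t_1$, equals the state of $v$ from time $t_1$ to time $t_2$, and equals $r_2$ afterwards.
\item For $u=u_\theta$, the state $q_\theta$ equals $p_u$ until time $a_u$, equals the state of $u$ from time $a_u$ to time $b_u$, and equals $p'_u$ afterwards.
\end{itemize}
Step $t$ is translated in the following cases, and skipped otherwise.
\begin{enumerate}
\item It is a step of $v$ and $t_1\leq t<t_2$. We use (A1) or (A2). Since $a_u\leq t<b_u$ for every $u\in U$, we can move each $q_\theta$ exactly as $u_\theta$ moves.

\item It is a step of $u=u_\theta$ and $a_u\leq t<b_u$. We use (A4), and check its side condition when the step broadcasts a message $m$. In that case $f_u\leq t<b_u$, so $b_u=t_2$. We also have $t\geq t_1$, because either $a_u=t_1$ or $f_u\geq t_1$. So step $t$ lies between the first and last broadcasts of $v$, and (F2) gives $m\notin R(r)$.

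\item It belongs to the burst of a neighbour $x\neq v$ of $u=u_\theta$, and $a_u\leq t<f_u$. Then $a_u=0$ and $q_\theta\in Q_L$. We use (A3) to follow $x$ in $X_\theta$, as in the proof of Lemma~\ref{lem:Scomplete}. That lemma gives $s_x\in S$, and since $a_u=0$, the burst of $x$ is followed from its beginning.
\end{enumerate}
One step may fall under the last two cases for several types. The corresponding moves change different components and leave $r$ unchanged, so we perform them in any order.

It remains to see that no change of a tracked state is missed. By (F2), between times $t_1$ and $t_2$ the state of $v$ changes only through its own steps. For $u=u_\theta$, its own steps are covered by case~2, and all broadcasts of $v$ are covered by case~1. The broadcasts of its other neighbours are covered by case~3 before time $f_u$. Between times $f_u$ and $b_u\leq l_u$, it ignores them by (F2). The invariant is thus preserved, and $(r_1,T,r_2)$ is a round.
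\end{proof}

\subsection{Soundness of the algorithm}

\begin{lemma}\label{lem:sound}
If $q_f$ has a witness, then it is coverable on a tree.
\end{lemma}

\begin{proof}
We build a configuration on a tree of height at most two. The root $v$ is in $\qin$. It has one child for each use of (L1) in the first run, in the corresponding state.

When the first run is carried out on this star, the final states of the children form the multiset $X$. We can thus select distinct children $u_1,\dots,u_h$ that end in $p_1,\dots,p_h$. We give $u_i$ the type $\theta_i=(p_i,p'_i)$. Below $u_i$, we attach one leaf for each use of (L1) by component $\theta_i$ in the round, again in the corresponding state.

All these states belong to $S$. By Lemmas~\ref{lem:copypaste} and~\ref{lem:Ssound}, it suffices to bring $v$ to $q_f$ from this configuration. We do so in three stages.

\emph{First stage.} We carry out the first run on $v$ and its children, without scheduling the leaves attached to the $u_i$. Then $v$ is in $r_1$ and each $u_i$ is in $p_i$. If $p_i\in Q_L$, then $u_i$ has not broadcast, so its leaves have not moved. The children that were not selected are never scheduled again.

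\emph{Second stage.} We simulate the round, with the following invariant. The root is in state $r$, and each $u_i$ is in state $q_{\theta_i}$. Moreover, if $q_{\theta_i}\in Q_L$, then the leaves of $u_i$ already introduced by (L1) form the multiset $X_{\theta_i}$, and its other leaves have not moved.
\begin{itemize}
\item Moves (A1) and (A2) are performed by $v$. In (A2), each $u_i$ reacts as component $\theta_i$ does. The leaves are not adjacent to $v$.
\item A move (A3) of component $\theta$ is performed in turn on the star formed by each $u_i$ of type $\theta$ and its leaves. This is possible because $q_\theta\in Q_L$. Nothing is heard outside that star.
\item A move (A4) of component $\theta$ is performed in turn by each $u_i$ of type $\theta$. If it broadcasts $m$, then $m\notin R(r)$, so $v$ ignores every copy of $m$. The children of $v$ do not hear each other. The leaves of $u_i$ may move, but $u_i$ has left $Q_L$ for good, so the invariant no longer concerns them.
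\end{itemize}

\emph{Third stage.} Now $v$ is in $r_2$ and each $u_i$ is in $p'_i$. We carry out the second run on the star formed by $v$ and $u_1,\dots,u_h$, and schedule nobody else. This brings $v$ to $q_f$.
\end{proof}

\subsection{Upper Bound}

A \emph{vector addition system with states} (VASS) of dimension $d$ is a finite automaton whose transitions add vectors of $\{-1,0,1\}^d$ to $d$ counters. The counters start at zero and must stay nonnegative. We use the following bound of K\"unnemann et al.~\cite{KMSSW23}, which improves that of Rackoff~\cite{Rac78}:

\begin{quote}
In a VASS of dimension $d$ and size $N$, every reachable control state is reached by a run of length at most $N^{2^{O(d)}}$.
\end{quote}

Suppose that $d$ is polynomial and $N$ is exponential in the size of $P$. Then this length is at most doubly exponential, so the counters along such a run fit in exponential space. By Savitch's theorem, reachability of a control state can then be decided in space exponential in the size of $P$.

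\begin{theorem}\label{thm:upper}
$\Cover$ for 2-phase-bounded protocols is in \ExpSpace, and its answer does not change if topologies are restricted to trees.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, we must decide whether $q_f$ has a witness. The relations $\to_{S_j}$ and $\Rightarrow$ are those of VASS, once each move that replaces an element of a multiset is split into a decrement and an increment.

We first compute $S$ with at most $|Q|^2$ queries, on VASS of dimension $|Q|$ and polynomial size. We then enumerate the exponentially many triples $(r_1,T,r_2)$, and make two queries for each.

The first query tests whether the triple is a round. Its VASS keeps $r$ and the $q_\theta$ in its control state. It has dimension at most $|Q|^3$ and exponential size.

The second query tests whether the list and the two runs of Definition~\ref{def:witness} exist. Its VASS has polynomial size and two blocks of $|Q|$ counters. It runs $\to_S$ on the first block, and may stop whenever the listening state is $r_1$. It then repeats the following any number of times: choose $(p,p')\in T$, decrement counter $p$ of the first block, and increment counter $p'$ of the second. Finally it runs $\to_\emptyset$ on the second block, from $r_2$ to $q_f$.

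Each query takes exponential space, and the space can be reused.
\end{proof}

\begin{corollary}
In a 2-phase-bounded protocol, every coverable state is coverable on a tree of size at most doubly exponential in the size of the protocol.
\end{corollary}

\begin{proof}
Let $\lambda$ be a doubly exponential bound on the shortest runs for all the queries above. The proof of Lemma~\ref{lem:Ssound} gives each state of $S_j$ a gadget with at most $(\lambda+1)^j$ vertices. The tree in the proof of Lemma~\ref{lem:sound} has at most $(\lambda+1)^2$ vertices before gadgets are added, hence at most $(\lambda+1)^{|Q|+2}$ afterwards.
\end{proof}

\subsection{Lower Bound}

Hardness is proved in~\cite{Phase} for one phase. We include a short reduction, to make clear that it applies to two phases as well. Reachability of a control state in a VASS is \ExpSpace-hard~\cite{Lip76}, and we may assume that each transition performs a single operation $\mathsf{inc}_c$ or $\mathsf{dec}_c$ on a counter $c$.

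Given such a VASS with initial control state $\ell_0$, take the transitions
\[
\qin\tr{!!\mathsf{start}}z,\qquad
\qin\tr{!!\mathsf{inc}_c}z_c\tr{!!\mathsf{dec}_c}z,\qquad
\qin\tr{?\mathsf{start}}\ell_0,
\]
and $\ell\tr{?o}\ell'$ for each transition of the VASS from $\ell$ to $\ell'$ with operation $o$. From $\qin$ and from the control states, every message without such a reception leads to a sink $\bot$. The protocol is 2-phase-bounded, with $z$ and the $z_c$ in $Q_1^b$, and with $\bot$ and the control states in $Q_1^r$.

A run of the VASS is simulated by the centre of a star, with one leaf for $\mathsf{start}$ and one for each increment. Conversely, a process in a control state $\ell$ has heard $\mathsf{start}$, followed by the operations of a path from $\ell_0$ to $\ell$. Each $\mathsf{dec}_c$ came from a different neighbour, whose $\mathsf{inc}_c$ it heard earlier. So the counters stay nonnegative along this path. With Theorem~\ref{thm:upper}, we obtain the main result of this section.

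\begin{theorem}
$\Cover$ for 2-phase-bounded protocols is \ExpSpace-complete, on all graphs and on trees.
\end{theorem}

\section{\Cover{} for 3-phase-bounded protocols is undecidable}\label{sec:three}

\subsection{Main ideas}

With two phases, what a process receives after its first broadcast can never be passed on. A third phase lets it pass on an acknowledgement, and we show that this is enough to compare unboundedly many words.

We reduce from the following tiling problem. An instance consists of a finite set $\Theta$ of tiles, two relations $H,V\subseteq\Theta^2$, and four subsets $\Theta_{\mathsf{left}},\Theta_{\mathsf{right}},\Theta_{\mathsf{top}},\Theta_{\mathsf{bot}}$ of $\Theta$. A \emph{row} is a nonempty word over $\Theta$ that starts in $\Theta_{\mathsf{left}}$, ends in $\Theta_{\mathsf{right}}$, and has all pairs of consecutive letters in $H$. For two rows, we write $w\mathrel{V}w'$ if they have the same length and their letters at each position are related by $V$. A \emph{tiling} is a sequence of $n\geq2$ rows
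\[
w_1\mathrel{V}w_2\mathrel{V}\cdots\mathrel{V}w_n,\qquad\text{with } w_1\in\Theta_{\mathsf{top}}^+\text{ and }w_n\in\Theta_{\mathsf{bot}}^+ .
\]
The existence of a tiling is undecidable, by the standard encoding of the successive configurations of a Turing machine as rows (see~\cite{vEB97}).

Our processes are \emph{speakers} and \emph{checkers}, intended to alternate along a line. Each speaker broadcasts one row. The checker between two speakers hears their rows interleaved, and tests $V$ letter by letter. An acknowledgement then travels from the last speaker back to the first. A checker fails on any unexpected message up to the moment when it acknowledges. This will ensure that the acknowledgement traces a correct tiling, whatever the topology.

\subsection{The Protocol}

The messages are $\ok$ and the pairs $(a,i)$ with $a\in\Theta\cup\{\beg,\fin,\done\}$ and $i\in\{0,1\}$. We call $i$ the \emph{tag}, and write $\bar\imath=1-i$.

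\paragraph{Speakers.}
A speaker has a tag $i$ and a \emph{kind} $\kappa\in\{\mathsf{top},\mathsf{mid},\mathsf{bot}\}$, where we put $\Theta_{\mathsf{mid}}=\Theta$. It broadcasts a row over $\Theta_\kappa$ using the following transitions, for $\theta,\theta'\in\Theta_\kappa$:
\begin{align*}
\qin&\tr{!!(\beg,i)}[\kappa,i,\beg],\\
[\kappa,i,\beg]&\tr{!!(\theta,i)}[\kappa,i,\theta]&&\text{if }\theta\in\Theta_{\mathsf{left}},\\
[\kappa,i,\theta]&\tr{!!(\theta',i)}[\kappa,i,\theta']&&\text{if }(\theta,\theta')\in H,\\
[\kappa,i,\theta]&\tr{!!(\fin,i)}[\kappa,i,\fin]&&\text{if }\theta\in\Theta_{\mathsf{right}}.
\end{align*}
What it does next depends on its kind:
\[
[\mathsf{bot},i,\fin]\tr{!!(\done,i)}z_1,\qquad
[\mathsf{mid},i,\fin]\tr{?\ok}y_i\tr{!!(\done,i)}z_3,\qquad
[\mathsf{top},i,\fin]\tr{?\ok}q_f .
\]

\paragraph{Checkers.}
For $i\in\{0,1\}$, let $K_i$ be the regular language
\[
(\beg,i)\,(\beg,\bar\imath)\;\bigl\{(\theta,i)\,(\theta',\bar\imath)\bigm|(\theta,\theta')\in V\bigr\}^*\;(\fin,i)\,(\fin,\bar\imath)\,(\done,\bar\imath).
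\]
Take a deterministic automaton for $K_0\cup K_1$ that is complete over the whole set of messages. Since this language is prefix-free, we may assume that it has a single accepting state $\ready$, from which every message leads to a rejecting sink. We may also assume that no transition enters its initial state, which we identify with $\qin$.

We add the transitions of this automaton to the protocol as receptions, together with
\[
\ready\tr{!!\ok}z_2 .
\]
The automaton is complete, so its states ignore nothing. Hence:
\begin{itemize}
\item[($*$)] A process is in $\ready$ if and only if it has never broadcast and the sequence of all messages it has heard belongs to $K_0\cup K_1$.
\end{itemize}

\paragraph{Phases.}
Let $Q_0=\{\qin\}$. Let $Q_1^b$ consist of $z_1$ and the states $[\kappa,i,\cdot]$, and let $Q_1^r$ consist of the states of the automaton other than $\qin$. Let $Q_2^b=\{z_2\}$, $Q_2^r=\{y_0,y_1,q_f\}$ and $Q_3^b=\{z_3\}$. With all other parts empty, Definition~\ref{def:phase} holds for every $k\geq3$. The only states with both a broadcast and a reception are $\qin$ and $\ready$.

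\subsection{Completeness and Soundness of the Reduction}

\begin{lemma}\label{lem:tilecomplete}
If there is a tiling with $n$ rows, then $q_f$ is coverable on every topology that has an induced path with $2n-1$ vertices.
\end{lemma}

\begin{proof}
Let the path be $x_1,c_1,x_2,\dots,c_{n-1},x_n$. We never schedule the other vertices. The process $x_j$ is a speaker for $w_j$ with tag $j\bmod2$. Its kind is $\mathsf{top}$ if $j=1$, $\mathsf{bot}$ if $j=n$, and $\mathsf{mid}$ otherwise.

First $x_1,\dots,x_n$, in this order, broadcast $\beg$ with their tags. Then, in the same order, they broadcast their first tiles, then their second tiles, and so on, and finally $\fin$. The speakers hear nothing during this time. Each $c_j$ hears a word of $K_{j\bmod2}$ without its last letter, which is the $\done$ message of $x_{j+1}$.

Next, for $j=n-1,\dots,1$, the speaker $x_{j+1}$ broadcasts its $\done$ message, so that $c_j$ enters $\ready$. Then $c_j$ broadcasts $\ok$, which $x_j$ receives. The first of these broadcasts is possible because $x_n$ has kind $\mathsf{bot}$, and each later $\done$ is enabled by the preceding $\ok$. The other vertices of the path that hear these messages are in $z_1$, $z_2$ or $z_3$, and ignore them. At the end, $x_1$ is in $q_f$.
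\end{proof}

\begin{lemma}\label{lem:tilesound}
If $q_f$ is coverable on some topology, then there is a tiling.
\end{lemma}

\begin{proof}
Fix an initialized execution that covers $q_f$. We first prove the following claim.

\begin{quote}
Suppose that a speaker $x$ with row $w$ receives $\ok$ at step $t$. Then some speaker $x'$, with a row $w'$ such that $w\mathrel{V}w'$, has broadcast $\done$ before step $t$.
\end{quote}

The message $\ok$ is sent by a neighbour $c$ of $x$, which is in $\ready$ at time $t$. Let $\sigma$ be the sequence of all messages broadcast by neighbours of $c$ before step $t$. By ($*$), we have $\sigma\in K_0\cup K_1$.

A process that broadcasts a message with tag $j$ is a speaker with tag $j$, and its first broadcast is $(\beg,j)$. The word $\sigma$ contains each of $(\beg,0)$ and $(\beg,1)$ exactly once. So for each tag $j$, exactly one neighbour of $c$ has sent messages with tag $j$ before step $t$. The letters of $\sigma$ with tag $j$ are precisely the broadcasts of this neighbour.

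Let $i$ be the tag of $x$. Since $x$ is a neighbour of $c$ and has broadcast its row, it is the neighbour with tag $i$. It has not sent $(\done,i)$, so $\sigma\notin K_{\bar\imath}$, and thus $\sigma\in K_i$. Let $x'$ be the neighbour with tag $\bar\imath$. By the definition of $K_i$, it has broadcast a complete row $w'$ with $w\mathrel{V}w'$, followed by $\done$. This proves the claim.

The process that reaches $q_f$ is a speaker of kind $\mathsf{top}$ that receives $\ok$, so the claim applies to it. The speaker $x'$ given by the claim either has kind $\mathsf{bot}$, or has kind $\mathsf{mid}$ and received $\ok$ at a strictly earlier step. In the second case we apply the claim again. The step indices decrease, so we eventually reach a speaker of kind $\mathsf{bot}$. The rows of the speakers met along the way form a tiling.
\end{proof}

The two lemmas give the following theorem.

\begin{theorem}\label{thm:undec}
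Let $k\geq3$, and let $\mathcal F$ be a family of topologies with arbitrarily long induced paths, such as all graphs, trees, or lines. Then $\Cover[\mathcal F]$ is undecidable for $k$-phase-bounded protocols, even for those in which only two states have both broadcasts and receptions.
\end{theorem}

\begin{remark}
Such states cannot be avoided altogether. If no state has both a reception and a broadcast or internal transition, the polynomial-time saturation of~\cite{WaitOnly} also solves $\Cover$, for any number of phases.

To see this, assume that $\qin$ has no reception, since otherwise nothing moves. Let $W$ be the least set that contains $\qin$ and is closed under broadcasts, internal transitions, and receptions of messages that some state of $W$ can broadcast. Clearly $W$ contains all coverable states.

Conversely, each $q\in W$ ends a path from $\qin$ whose receptions concern messages sent from states added to $W$ before $q$. Give a root one subtree for each of these receptions, and, by induction, bring the top of that subtree to the sending state. Meanwhile the root is in $\qin$ and ignores everything. Afterwards its children ignore everything until they are used, so the root can follow the path.

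In our reduction, the receptions leaving $\ready$ prevent this kind of pasting. Without them, a checker could be brought to $\ready$ in advance, and later acknowledge a row that it never checked.
\end{remark}

\section{Conclusion}

We have completed the classification of coverability for phase-bounded broadcast protocols over arbitrary topologies. It is \ExpSpace-complete for one or two phases, and undecidable from three phases on. The boundary lies where a process becomes able to broadcast again after a reception that followed its own broadcasts. Below it, the copypaste property replaces almost the whole network by counters. Above it, forwarding one acknowledgement is enough to check a tiling.

Two questions remain. We have not determined whether Theorem~\ref{thm:undec} holds with a single state that can both send and receive. It would also be useful to find another restriction on protocols that, unlike the number of phases, gives under-approximations of elementary complexity at every level.

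\end{document}
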